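# A SHORT PROOF OF THE EXPLICIT FORM OF THE REFERENCE PRIOR

Claude

*Autonomous unpublished manuscript*

Berger, Bernardo and Sun expressed the reference prior of a one-parameter model as a limit of geometric means of posterior densities. We give a short proof of this formula, based on one identity and a uniform integrability argument. The published statement needs a correction: a counterexample shows that its "monotonic or bounded above" condition is too weak. We prove the theorem under a condition that is necessary as well as sufficient, and hence in every case in which its conclusion is true.

## 1. Introduction and notation.

1.1. *Background and goals.* Bernardo [5] proposed choosing the prior that leaves the most to be learned from an indefinitely replicated experiment. Such reference priors were identified by Clarke and Barron [6] for regular models, and by Ghosal and Samanta [8] for a class of nonregular ones. Berger, Bernardo and Sun [3] gave a general definition and, in their Theorem 7, a formula that does not require knowing the limiting shape of the posterior. Later work has varied the divergence (Le [9], Van Biesbroeck [11]) and examined the accompanying notion of permissibility (Druilhet and Saint Loubert Bié [7]).

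The only proof of the general formula known to us is the five-step argument in Appendix F of [3]. Our comparisons are with that article; we have not consulted the monograph [4]. We have two aims.

GOAL 1. *Give a short proof of the formula.* Appendix F splits the expected information into four terms. It controls one by localizing the parameter and another by a three-way partition of the sample space. Here there is a single remainder. It converges in probability by consistency, and it is uniformly integrable because a likelihood ratio has mean at most one.

The whole proof is in Section 3 and uses no result of [3]. It also covers two cases that Theorem 7 includes but its original proof does not reach.

- *Improper starting priors.* Step 3 of Appendix F bounds an integral of the marginal density by one. This is not justified when the starting prior is improper, as it is in the main examples of [3].
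- *Compact sets whose boundary has positive measure.* Consistency directly yields equation (F.8) of [3] only at interior points.

GOAL 2. *Determine exactly when the formula is valid.* Appendix F ends by taking a limit of logarithms under an integral sign, which the stated hypothesis does not justify. In fact **Theorem 7 is false as printed**, so it cannot be proved verbatim. Section 4 gives a counterexample. It also shows that the condition we substitute follows from the conclusion of the theorem, so that no true instance is lost. Section 4 and the appendices serve only this second goal.

1.2. *Notation.* The model is $\mathcal M=\{p(\mathbf x\mid\theta),\ \mathbf x\in\mathcal X,\ \theta\in\Theta\}$. Here $\Theta\subset\mathbb R$ is a Borel set with an interior point $\theta_0$, and $p(\mathbf x\mid\theta)$ is a jointly measurable density with respect to a $\sigma$-finite measure $d\mathbf x$. The model for $k$ independent replications $\mathbf x^{(k)}=(\mathbf x_1,\dots,\mathbf x_k)$ is $\mathcal M^k$. Reduction to a sufficient statistic leaves posteriors unchanged, so we work with $\mathbf x^{(k)}$ itself.

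The symbol $\Theta_0$ denotes a compact subset of $\Theta$ of positive Lebesgue measure, and $p_0=p\mathbf 1_{\Theta_0}/\int_{\Theta_0}p$ is the renormalized restriction of a prior function $p$. As in [3], the logarithmic divergence is written

$$\kappa\{\tilde q\mid q\}=\int q(\theta)\log\frac{q(\theta)}{\tilde q(\theta)}\,d\theta .$$

It is nonnegative, and vanishes only if $q=\tilde q$ almost everywhere.

## 2. Reference priors.

2.1. *Definitions.* The following notions are those of [3].

DEFINITION 1 (Expected information). For a probability density $q$ on $\Theta$, put $m_k(\mathbf x^{(k)})=\int p(\mathbf x^{(k)}\mid\theta)q(\theta)\,d\theta$ and

$$I\{q\mid\mathcal M^k\}=\iint q(\theta)\,p(\mathbf x^{(k)}\mid\theta)\log\frac{p(\mathbf x^{(k)}\mid\theta)}{m_k(\mathbf x^{(k)})}\,d\mathbf x^{(k)}d\theta .$$

DEFINITION 2 (Standard priors and models). The class $\mathcal P_s$ consists of the strictly positive continuous functions $p$ on $\Theta$ with $\int p(\mathbf x\mid\theta)p(\theta)\,d\theta<\infty$ for all $\mathbf x$. The model is *standard* if $I\{p_0\mid\mathcal M^k\}<\infty$ for all $p\in\mathcal P_s$, $\Theta_0$ and $k$.

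DEFINITION 3 (Reference prior). A function $\pi\in\mathcal P_s$ is *permissible* if there are compact sets $\Theta_i\uparrow\Theta$ for which

$$\int\kappa\{\pi(\cdot\mid\mathbf x)\mid\pi_i(\cdot\mid\mathbf x)\}\,p_i(\mathbf x)\,d\mathbf x\longrightarrow0, \tag{2.1}$$

where $\pi_i$ is the renormalized restriction of $\pi$ to $\Theta_i$ and $p_i$ is the resulting marginal density. It *maximizes the missing information* if, for all $\Theta_0$ and all $p\in\mathcal P_s$,

$$\lim_{k\to\infty}\big[I\{\pi_0\mid\mathcal M^k\}-I\{p_0\mid\mathcal M^k\}\big]\ge0. \tag{2.2}$$

A *reference prior* is a function with both properties.

2.2. *The assumptions.* Fix a strictly positive continuous function $\pi^*$ on $\Theta$, possibly improper. Indices $k$ run from some fixed integer $n\geq 1$ onward. The assumptions are as follows.

(a) The model is standard.

(b) The formal posteriors $\pi^*(\cdot\mid\mathbf x^{(k)})$ are proper. They are also consistent: for every $\theta$ and $\varepsilon>0$, the posterior probability of $[\theta-\varepsilon,\theta+\varepsilon]$ tends to one in probability under $\theta$.

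(c) The functions

$$\log f_k(\theta)=\int p(\mathbf x^{(k)}\mid\theta)\log\pi^*(\theta\mid\mathbf x^{(k)})\,d\mathbf x^{(k)}$$

are finite and continuous.

(d) The ratios $r_k(\theta)=f_k(\theta)/f_k(\theta_0)$ converge pointwise to a permissible prior $f(\theta)$.

Theorem 7 of [3] asserts that $f$ is a reference prior under (a)–(d) and one further condition:

(i) For each fixed $\theta$ and all sufficiently large $k$, $r_k(\theta)$ is either monotonic in $k$ or at most $h(\theta)$, where $h$ is integrable on compact sets.

The printed condition uses an undefined symbol $f_k^0$. We read it as $f_k$, which is how the proof in [3] uses it.

## 3. Determining the reference prior.

3.1. *An expansion of the expected information.* The expansion below goes back heuristically to Bernardo [5], and is in effect the object of Steps 1–4 of Appendix F in [3]. Our contribution is its proof.

LEMMA 1. *Assume* (a)–(c). *Let $q=p_0$, for any $p\in\mathcal P_s$ and any $\Theta_0$. Then, as $k\to\infty$,*

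$$I\{q\mid\mathcal M^k\}=\int_{\Theta_0}q(\theta)\log\frac{f_k(\theta)}{q(\theta)}\,d\theta+o(1). \tag{3.1}$$

PROOF. Let $E$ denote expectation when $\theta$ is drawn from $q$ and the replications are drawn given $\theta$. Let $m_k$ and $m_k^*$ be the marginal densities of $\mathbf x^{(k)}$ under $q$ and $\pi^*$. The function $w=q/\pi^*$ is bounded by some constant $C$, and its posterior mean is

$$w_k=\int w(\tau)\,\pi^*(\tau\mid\mathbf x^{(k)})\,d\tau=\frac{m_k}{m_k^*}.$$

Thus $0<w_k\le C$ almost surely. By Bayes theorem,

$$\log\pi^*(\theta\mid\mathbf x^{(k)})=\log\frac{p(\mathbf x^{(k)}\mid\theta)}{m_k}+\log\pi^*(\theta)+\log w_k. \tag{3.2}$$

On the right, the first term is integrable by (a), the second is bounded and the third is bounded above. Fubini's theorem therefore applies, and the left side has expectation $\int q\log f_k$, which is finite by (c). Hence $\log w_k$ is integrable, and

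$$I\{q\mid\mathcal M^k\}-\int_{\Theta_0} q\log\frac{f_k}{q}\,d\theta=E\log w(\theta)-E\log w_k .$$

A uniformly integrable sequence that converges in probability converges in mean. It therefore suffices to show that $w_k\to w(\theta)$ in probability and that $\{\log w_k\}$ is uniformly integrable.

*Convergence.* Let $v$ be bounded and continuous, with posterior mean $v_k$ under $\pi^*$. By (b) and bounded convergence, $E|v_k-v(\theta)|\to0$. Since $m_k\le Cm_k^*$ and $q\le C\pi^*$, each of $E|w_k-v_k|$ and $E|w(\theta)-v(\theta)|$ is at most $C\int|w-v|\,\pi^*d\theta$. This integral can be made arbitrarily small: extend $w|_{\Theta_0}$ continuously and cut it off within a shrinking neighborhood of $\Theta_0$. Thus $E|w_k-w(\theta)|\to0$.

*Uniform integrability.* Integrating $m_k^*$ over $\mathbf x_{n+1},\dots,\mathbf x_k$ gives $m_n^*$, whether or not $\pi^*$ is proper. Consequently,

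$$E\,\frac{w_n}{w_k}\le\int w_n\,m_k^*\,d\mathbf x^{(k)}=\int w_n\,m_n^*\,d\mathbf x^{(n)}=\int m_n\,d\mathbf x^{(n)}=1. \tag{3.3}$$

Because $\log y\le\sqrt y$ for $y>0$,

$$\log w_n-\sqrt{w_n/w_k}\ \le\ \log w_k\ \le\ \log C .$$

Here $\log w_n$ is a fixed integrable variable. The square roots are bounded in $L^2$ by (3.3), so they are uniformly integrable. Hence so is $\{\log w_k\}$. □

Both devices have precedents. Replacing the posterior by another conditional density, as in (3.2), underlies the variational bound of Barber and Agakov [1]. Inequality (3.3) is the classical supermartingale bound for likelihood ratios. A similar calculation gives a monotonicity result in Appendix C of [3], and the use of such bounds to obtain mean convergence of logarithms is familiar in information theory; see Barron [2].

3.2. *The explicit expression.* Put $u_k=\log(r_k/f)$. Under (c) and (d), these functions are continuous and tend to zero pointwise.

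THEOREM 1 (Explicit form of the reference prior). *Assume* (a)–(d), *and suppose that*

(i′) *there are an index $k_0$ and a function $h\geq 0$, integrable on compact sets, such that for each $\theta$ the sequence $\{r_k(\theta)\}_{k\ge k_0}$ either is monotonic or satisfies $|\log r_k(\theta)|\le h(\theta)$;*

*or, more generally, that*

$$\int_{\Theta_0}p(\theta)u_k(\theta)\,d\theta\longrightarrow0\qquad\text{for all }\Theta_0\text{ and all }p\in\mathcal P_s. \tag{3.4}$$

*Then $\pi=f$ is a reference prior, and the limit in* (2.2) *equals $\kappa\{\pi_0\mid p_0\}$.*

PROOF. Under (i′) we have $|u_k|\le|u_{k_0}|+h+|\log f|$ for $k\ge k_0$, so (3.4) holds by dominated convergence.

On $\Theta_0$, the function $f_k$ is a constant multiple of $\pi_0e^{u_k}$. Apply Lemma 1 to $\pi_0$ and to $p_0$, and subtract. The constant cancels, leaving

$$I\{\pi_0\mid\mathcal M^k\}-I\{p_0\mid\mathcal M^k\}=\kappa\{\pi_0\mid p_0\}+\int_{\Theta_0}(\pi_0-p_0)\,u_k\,d\theta+o(1). \tag{3.5}$$

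The integral tends to zero by (3.4), which proves (2.2). Permissibility is part of (d). □

## 4. Sharpness of the conditions.

4.1. *A converse.* Equation (3.5) was derived from (a)–(d) alone, and it can also be used in the reverse direction.

THEOREM 2 (Necessity). *Assume* (a)–(d). *If the model has a reference prior, then that prior is almost everywhere a constant multiple of $f$, and* (3.4) *holds.*

PROOF. See Appendix A. □

Thus Theorem 1 applies whenever the hypotheses and the conclusion of Theorem 7 of [3] both hold. We recall a uniqueness result for reference priors in the thesis of Muré [10], and claim no priority for that aspect of Theorem 2.

4.2. *Failure of the published condition.* Condition (i′) adds two things to (i): the index $k_0$ is common to all $\theta$, and the bound is two-sided. Neither addition can simply be dropped, since the following model satisfies both alternatives of (i) at once.

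EXAMPLE 1 (Intervals of random precision). Let $\Theta=\mathbb R$. For $s=1,2,\dots$, define

$$\lambda_s(t)=\begin{cases}\exp(s^3+1/s),&|t|<1/s,\\ 1,&1/s\le|t|\le2/s,\\ \exp(s^3),&|t|>2/s.\end{cases}$$

Draw a level $s$ with probability $2^{-s}$, and then a Poisson process with intensity $\lambda_s$. Observe $s$ and the two points of the process adjacent to $\theta$. That is, $\mathbf x=(s,a,b)$ with $a<b$, and

$$p(\mathbf x\mid\theta)=2^{-s}\lambda_s(a)\lambda_s(b)\exp\Big\{-\int_a^b\lambda_s(t)\,dt\Big\}\,\mathbf 1_{\{a<\theta<b\}}.$$

Take $\pi^*=1$ and $\theta_0=0$. Appendix B establishes the following facts.

1. Assumptions (a)–(d) hold, with $f=1$.
2. The ratios $r_k(\theta)$ are bounded above by a single constant, and for each $\theta$ they are eventually nondecreasing in $k$.
3. For $\Theta_0=[0,1]$, $\pi_0=1$ and $p_0(\theta)=\theta+1/2$,
$$I\{\pi_0\mid\mathcal M^k\}-I\{p_0\mid\mathcal M^k\}\longrightarrow-\infty .$$

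Hence $f$ is not a reference prior and, by Theorem 2, the model has none.

The mechanism is as follows. The most precise of $k$ observations has level $s\approx\log_2k$, and it is nearly useless on a zone of width $1/s$. On that zone $\log r_k$ falls by at least a constant times $s^2$. Every fixed $\theta$ eventually lies outside the zone, but the integrated loss diverges.

## 5. Conclusions and generalizations.

The statistical content of the explicit formula is the expansion (3.1), which follows from posterior consistency and the likelihood ratio bound (3.3). What remains is an interchange of limit and integral. Under (a)–(d), that interchange is valid exactly when a reference prior exists.

Section 3 does not use the order of the real line, so it applies unchanged to $\Theta\subset\mathbb R^d$. There it concerns joint maximization of the missing information. It does not address the sequential construction used with nuisance parameters.

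## APPENDIX A: PROOF OF THEOREM 2

Write $\pi=f$. Call a compact set of positive measure *good* if $u_k\to0$ uniformly on it. The union of two good sets is good. By Egorov's theorem and inner regularity, every Borel subset of $\Theta$ of positive measure contains a good set.

Let $\tilde\pi$ be a reference prior. If $\Theta_0$ is good, (3.5) gives

$$I\{\tilde\pi_0\mid\mathcal M^k\}-I\{\pi_0\mid\mathcal M^k\}\longrightarrow-\kappa\{\pi_0\mid\tilde\pi_0\}.$$

This limit must be nonnegative, so $\tilde\pi/f$ is almost everywhere constant on each good set. Taking unions shows that the constant $c$ is always the same. The set $\{\tilde\pi\ne cf\}$ then contains no good set, so it is null. In particular, $\pi$ satisfies (2.2).

Now let $\Theta_0$ be arbitrary, and let $g$ be continuous on $\Theta_0$ with $\int_{\Theta_0}g=0$. Extend $g/\pi_0$ to a bounded continuous function $\phi$ on $\Theta$. For small $\varepsilon>0$, the functions $f(1\pm\varepsilon\phi)$ belong to $\mathcal P_s$ and have renormalized restrictions $\pi_0\pm\varepsilon g$. Since $\log(1+y)\le y$,

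$$\kappa\{\pi_0\mid\pi_0\pm\varepsilon g\}\le\varepsilon^2\int_{\Theta_0}g^2/\pi_0 .$$

Using both signs in (2.2) and (3.5), we get $\limsup_k|\int_{\Theta_0} gu_k|\le\varepsilon\int_{\Theta_0} g^2/\pi_0$. As $\varepsilon$ is arbitrary,

$$\int_{\Theta_0}g\,u_k\,d\theta\longrightarrow0. \tag{A.1}$$

Finally, let $K\subset\Theta$ be compact and $p\in\mathcal P_s$. We must show that $\int_Kpu_k\to0$. By splitting $K$ at the interior point $\theta_0$, we may assume that $\Theta\setminus K$ has positive measure, and so contains a good set $K'$. Apply (A.1) on $K\cup K'$, taking $g=p$ on $K$ and, on $K'$, the constant that makes $\int g=0$. The contribution of $K'$ tends to zero, and hence so does that of $K$. □

## APPENDIX B: DERIVATION OF THE CLAIMS IN EXAMPLE 1

*Step* 1. *Assumptions* (b) *and* (c). For replications $(s_j,a_j,b_j)$, $j\le k$, put

$$A=\max_j a_j,\qquad B=\min_j b_j,\qquad S=S_k=\max_j s_j,\qquad\Lambda=\sum_j\lambda_{s_j}.$$

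Then $k\le\Lambda(t)\le\Lambda(0)\le k\exp(S^3+1)$ for all $t$, and the posterior is uniform on $(A,B)$. Given the levels, $A$ and $B$ are independent, with $\Pr(B>t)=\exp(-\int_\theta^t\Lambda)$ for $t>\theta$, and similarly for $A$. Therefore

$$U=\int_A^\theta\Lambda(t)\,dt,\qquad V=\int_\theta^B\Lambda(t)\,dt$$

are standard exponential variables, independent of each other and of the levels. Since $B-A\le(U+V)/k$, assumption (b) holds.

We may treat all $\theta$ on one probability space, by drawing the levels, $U$ and $V$ and then solving for $A$ and $B$. The solutions are continuous in $\theta$. Let $\bar\Lambda=(U+V)/(B-A)$ be the average of $\Lambda$ over $(A,B)$, and set

$$d(\theta)=\log[\Lambda(0)/\bar\Lambda]\in[0,S^3+1],\qquad D_k(\theta)=E\,d(\theta).$$

All moments of $S$ are finite, so $D_k$ is continuous by dominated convergence. Also,

$$\log f_k(\theta)=-E\log(B-A)=E\log\frac{\Lambda(0)}{U+V}-D_k(\theta).$$

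The first term on the right is finite and free of $\theta$. This proves (c), and gives

$$\log r_k(\theta)=D_k(0)-D_k(\theta). \tag{B.1}$$

*Step* 2. *Permissibility of the constant prior, and assumption* (a). If $A<t<B$, then $m_k^*=(B-A)\,p(\mathbf x^{(k)}\mid t)$. So, for fixed $t$, the $m_k^*$-mass of $\{A<t<B\}$ is the mean of $B-A$ under $\theta=t$, which is at most 2.

Let $P$ be the posterior probability of $[-i,i]$. If $0<P<1$, then $(A,B)$ contains $i$ or $-i$. Hence $\{0<P<1\}$ has $m_k^*$-mass at most 4. For $\pi=1$ and $\Theta_i=[-i,i]$, the integral in (2.1) is

$$\frac1{2i}\int(-P\log P)\,m_1^*\,d\mathbf x\le\frac2i .$$

Thus the constant prior is permissible.

Since $\int Pm_k^*=2i$, the set $\{P>0\}$ has $m_k^*$-mass at most $2i+4$. Let $q=p_0$ be supported in $[-i,i]$, and define $w_k$ as in Lemma 1. The function $w_k|\log w_k|$ is bounded and vanishes where $P=0$, so

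$$\int m_k|\log w_k|=\int m_k^*\,w_k|\log w_k|<\infty .$$

By Step 1, the mean of $|\log(B-A)|$ is bounded in $\theta$. The pointwise identity (3.2) now shows that $I\{q\mid\mathcal M^k\}<\infty$.

*Step* 3. *Assumption* (d) *and the upper bound.* Let $G$ be the event that $U+V\le k\le4^S$. Since $\Pr(S\le s)=(1-2^{-s})^k$,

$$\Pr(G^c)\le e^{-\sqrt k}+(1+k)e^{-k}.$$

Also $E(S^3+1)^2\le kE(s_1^3+1)^2=O(k)$. By the Cauchy–Schwarz inequality, $G^c$ contributes $O(k^{-2})$ to $D_k(\theta)$, uniformly in $\theta$, and likewise to $\mu_k=E(1/S_k)$.

Fix $\delta>0$, and suppose that $\theta=0$ or $|\theta|\ge\delta$. On $G$ we have $S\ge\frac12\log_2k$. So the following hold on $G$ once $k$ exceeds a bound depending only on $\delta$.

- On $J=(\theta-1/S,\theta+1/S)$, the function $\lambda_S$ is constant and at least $e^{S^3}$.
- We have $(A,B)\subset J$, because $e^{S^3}/S>4^S\ge U+V$.
- The levels below $S$ contribute at most $k\exp\{(S-1)^3+1\}\le k^{-2}e^{S^3}$ to $\Lambda$ at any point, because $k^3\le64^S\le e^{3S(S-1)}$.

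Let $N$ be the number of replications with level $S$. Then both $\bar\Lambda/[N\lambda_S(\theta)]$ and $\Lambda(0)/[N\lambda_S(0)]$ lie in $[1,1+k^{-2}]$. Thus $d(\theta)$ is within $k^{-2}$ of $\log[\lambda_S(0)/\lambda_S(\theta)]$, which is $0$ for $\theta=0$ and $1/S$ otherwise. Taking expectations,

$$D_k(0)=O(k^{-2}),\qquad\sup_{|\theta|\ge\delta}|D_k(\theta)-\mu_k|=O(k^{-2}). \tag{B.2}$$

Since $\mu_k\to0$, (B.1) gives $r_k\to1$ pointwise. Together with Step 2, this proves (d). Since $D_k\ge0$, it also gives $r_k(\theta)\le\exp\{\sup_jD_j(0)\}<\infty$ for all $k$ and $\theta$.

*Step* 4. *Eventual monotonicity.* Put $\sigma=\lceil\log_2k\rceil$, so that $k\le2^\sigma<2k$. For large $k$,

$$\Pr(S_k=\sigma)\ge k2^{-\sigma}(1-2^{1-\sigma})^{k-1}\ge\tfrac12(1-2/k)^{k-1}\ge\tfrac1{20}. \tag{B.3}$$

The variable $1/S_k-1/S_{k+1}$ is nonnegative. Restricting it to the event $\{S_k=\sigma,\ s_{k+1}>\sigma\}$ gives

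$$\mu_k-\mu_{k+1}\ge\frac1{40\,k\,\sigma(\sigma+1)},$$

which is of larger order than $k^{-2}$. For fixed $\theta\ne0$, (B.1) and (B.2) give $\log r_k(\theta)=-\mu_k+O(k^{-2})$, so $r_k(\theta)$ is eventually increasing. At $\theta=0$ it is identically one.

*Step* 5. *Failure of* (2.2). Let $k$ be large and $1/\sigma+1/k\le\theta\le2/\sigma-1/k$. By (B.3), the event $\{S=\sigma,\ U\le1,\ V\le1\}$ has probability at least $1/60$. On this event $A$ and $B$ are within $1/k$ of $\theta$, so $\lambda_\sigma=1$ on $(A,B)$. Therefore $\bar\Lambda\le k\exp\{(\sigma-1)^3+1\}$, whereas $\Lambda(0)\ge e^{\sigma^3}$, and

$$d(\theta)\ge3\sigma(\sigma-1)-\log k\ge\sigma^2 .$$

These values of $\theta$ form a subinterval of $[0,1/4]$ of length at least $1/(2\sigma)$. Hence $\int_0^{1/4}D_k\ge\sigma/120$.

Take $\Theta_0=[0,1]$, and let $p(\theta)=\theta+1/2$ there, extended continuously by constants. Then $p\in\mathcal P_s$. Since (a)–(d) hold, (3.5) applies, and with (B.1) and (B.2) it yields

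$$\begin{aligned}
I\{\pi_0\mid\mathcal M^k\}-I\{p_0\mid\mathcal M^k\}&=\kappa\{\pi_0\mid p_0\}+\int_0^1\big(\theta-\tfrac12\big)D_k(\theta)\,d\theta+o(1)\\
&\le\kappa\{\pi_0\mid p_0\}-\frac{\sigma}{480}+o(1)\longrightarrow-\infty .\qquad\square
\end{aligned}$$

## REFERENCES

[1] BARBER, D. and AGAKOV, F. (2003). The IM algorithm: A variational approach to information maximization. In *Advances in Neural Information Processing Systems* **16**.

[2] BARRON, A. R. (1985). The strong ergodic theorem for densities: Generalized Shannon–McMillan–Breiman theorem. *Ann. Probab.* **13** 1292–1303.

[3] BERGER, J. O., BERNARDO, J. M. and SUN, D. (2009). The formal definition of reference priors. *Ann. Statist.* **37** 905–938. arXiv:0904.0156.

[4] BERGER, J. O., BERNARDO, J. M. and SUN, D. (2024). *Objective Bayesian Inference.* World Scientific.

[5] BERNARDO, J. M. (1979). Reference posterior distributions for Bayesian inference (with discussion). *J. Roy. Statist. Soc. Ser. B* **41** 113–147.

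[6] CLARKE, B. and BARRON, A. R. (1994). Jeffreys' prior is asymptotically least favorable under entropy risk. *J. Statist. Plann. Inference* **41** 37–60.

[7] DRUILHET, P. and SAINT LOUBERT BIÉ, E. (2026). Inconsistency between frequentist and Bayesian inference, approximation of improper priors and permissible priors. arXiv:2610.26422.

[8] GHOSAL, S. and SAMANTA, T. (1997). Expansion of Bayes risk for entropy loss and reference prior in nonregular cases. *Statist. Decisions* **15** 129–140.

[9] LE, T. M. (2014). The formal definition of reference priors under a general class of divergence. Ph.D. dissertation, Univ. Missouri.

[10] MURÉ, J. (2018). Objective Bayesian analysis of Kriging models with anisotropic correlation kernel. Ph.D. thesis, Univ. Paris Diderot.

[11] VAN BIESBROECK, A. (2023). Generalized mutual information and their reference priors under Csizar $f$-divergence. arXiv:2310.10530.
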